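\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\hyper}{\mathbb{H}}
\newcommand{\allN}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\proj}{\mathcal{L}}
\newcommand{\gap}{\mathsf{g}}
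\newcommand{\cc}{\mathsf{c}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\hit}{\mathsf{T}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The bias of sensitivity estimators for reflected diffusions]{The exact order of the bias of Monte Carlo sensitivities of reflected diffusions in convex polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lipshutz and Ramanan introduced a pathwise estimator for the derivative of an expected functional of a reflected diffusion in a convex polyhedron. The estimator is built on an Euler scheme with time step $\Delta$, and they proved, without a rate, that its bias tends to zero. We show that for smooth bounded coefficients the bias equals $\mathsf B\sqrt\Delta+O(\Delta^{(1+\eta)/2})$ for some $\eta>0$, and we identify $\mathsf B$, which is in general nonzero. The result holds in every dimension, under the original conditions on the domain and the oblique directions of reflection. The parameter may enter the initial condition, the drift, the dispersion coefficient and the directions of reflection, and the diffusion may start at or visit the corners. Richardson extrapolation therefore improves the order of the estimator. A key step is to show that the corners contribute less than the faces by a power of $\Delta$. We also obtain a polynomial rate under the original assumptions alone.
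\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Reflected diffusions in convex polyhedra serve as models of queueing networks in heavy traffic and of ranked particle systems. To calibrate or optimize such a model one needs the derivative of an expected cost with respect to a parameter. Building on their theory of pathwise derivatives \cite{LRpath}, Lipshutz and Ramanan \cite{LR} proposed an infinitesimal perturbation analysis (IPA) estimator for this derivative, obtained by linearizing the projected Euler scheme. Their main result \cite[Corollary 3.7]{LR} is that the bias vanishes as the time step $\Delta$ tends to zero. It gives no rate, and we know of no later work that provides one. In this work we determine the rate and the leading term.

More is known about the approximation of the process itself. In convex polyhedra the uniform strong error is $O((\Delta\log\frac1\Delta)^{1/2})$; see \cite{Slominski} for normal and \cite{LR} for oblique reflection. For one-dimensional reflected Brownian motion (RBM), Asmussen, Glynn and Pitman \cite{AGP} showed that the error at a fixed time has exact order $\sqrt\Delta$ and found its limit law. In smooth domains the weak error of the projected scheme is studied in \cite{CPS}, and schemes of higher weak order are given in \cite{BGT,LST}. For killed or stopped diffusions, expansions to order $\sqrt\Delta$ were obtained by Broadie, Glasserman and Kou \cite{BGK} in one dimension, by Menozzi \cite{Menozzi} for Brownian motion in a cone, and by Gobet and Menozzi \cite{GM} in smooth domains. Our coefficient contains the same overshoot constant, which goes back to Siegmund \cite{Siegmund}.

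Two difficulties separate these results from the present problem. First, an obliquely reflected diffusion may visit the corners of the domain, where the backward equation has no bounded second derivatives. We show that the rate at which the corners are approached is beaten, by a power of the distance, by the rate at which perturbations are forgotten there. This uses a Harnack inequality and the contraction of the derivative after all faces of a corner have been visited, a property found for simple cones in \cite{LRstat}. Second, an error expansion cannot simply be differentiated, and a change in the covariance or the directions of reflection cannot be handled by a change of measure in continuous time. We prove instead that, up to a negligible error, the Euler expectation has parameter derivatives of all orders that grow only like powers of $\log\frac1\Delta$. An interpolation argument then carries the expansion over to the derivative.

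Our contributions are the following.
\begin{itemize}
\item An expansion of the bias to order $\sqrt\Delta$ for smooth bounded coefficients (Theorem \ref{thm:main}), and an example showing that this order is attained (Section \ref{sec:example}).
\item An expansion of the weak error of the projected Euler scheme in a polyhedron with oblique reflection, for Lipschitz test functions (Theorem \ref{thm:weak}).
\item An extrapolated estimator with a bias of higher order (Corollary \ref{cor:extrap}).
\item A polynomial rate under exactly the assumptions of \cite{LR} (Theorem \ref{thm:rate}).
\end{itemize}
We do not claim that the exponent in the last result is optimal. Whether the order $\sqrt\Delta$ persists without the extra regularity of the coefficients is left open.

\subsection{Outline}

Section \ref{sec:setup} describes the model and the estimator, Section \ref{sec:main} states the results and Section \ref{sec:example} treats an example. Deterministic facts about the Skorokhod problem are collected in Section \ref{sec:sp}, and Theorem \ref{thm:rate} is proved in Section \ref{sec:rate}. After some preparation in Section \ref{sec:basic}, we prove Theorem \ref{thm:weak} in Section \ref{sec:weak} and Theorem \ref{thm:main} in Section \ref{sec:diff}. The estimate near the corners is proved last, in Section \ref{sec:corner}.

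\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\ball(x,r)$ for a closed ball, $\norm{\cdot}_p$ for the norm of $L^p(\P)$, and $\norm f_\infty$ and $\Lip(f)$ for the supremum norm and Lipschitz constant of a function. The class $C^1_b(G)$ consists of the continuously differentiable functions on $G$ with bounded gradient. The constants $c,C,\eta>0$ may change from line to line. Throughout,
$$h\doteq\sqrt\Delta,\qquad t_n\doteq n\Delta,\qquad\lambda\doteq\log(1/h).$$
A quantity depending on a small parameter, by default $h$, is \emph{negligible} if it is bounded by a constant times each fixed power of that parameter. An event holds \emph{with high probability} (w.h.p.) if its complement has negligible probability. Results of \cite{LR} are numbered as in the arXiv version.

\section{Background on reflected diffusions and the IPA estimator}\label{sec:setup}

\subsection{The model}

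Let $\allN=\{1,\dots,N\}$. Given unit vectors $n_i\in\R^J$ and constants $c_i$, put $\gap_i(x)\doteq\ip{x,n_i}-c_i$, and suppose that
$$G\doteq\{x\in\R^J:\gap_i(x)\ge0\text{ for all }i\in\allN\}$$
is nonempty. Let $F_i\doteq\{x\in G:\gap_i(x)=0\}$ and $\allN(x)\doteq\{i:x\in F_i\}$. We denote by $\gap(x)$ and $\gap^*(x)$ the smallest and second smallest of the numbers $\gap_i(x)$, with $\gap^*=\infty$ if $N=1$. The \emph{corners} are the points of $G$ where $\gap^*=0$.

The estimator treats the components of a vector parameter one at a time, so we let the parameter $\alpha$ range over an open interval $U$. The data are an initial point $x_0(\alpha)\in G$, a drift $b(\alpha,x)\in\R^J$, a dispersion coefficient $\sigma(\alpha,x)\in\R^{J\times K}$, and a matrix $R(\alpha)$ whose columns $d_i(\alpha)$, $i\in\allN$, satisfy $\ip{d_i(\alpha),n_i}=1$. We set $a\doteq\sigma\sigma^T$ and often omit $\alpha$.

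Let $f$ be right continuous with left limits and $f(0)\in G$. A pair $(z,\ell)$ solves the Skorokhod problem (SP) for the input $f$ if $z=f+R\ell$ stays in $G$, $\ell(0)=0$, and each $\ell^i$ is nondecreasing and increases only when $z\in F_i$. Given a $K$-dimensional Brownian motion $W$, the reflected diffusion started at $x$ is the continuous adapted solution $(Z,L)$ of the SP for
$$X(t)\doteq x+\int_0^tb(Z(r))\,dr+\int_0^t\sigma(Z(r))\,dW(r).$$
We write $\E_x$ to indicate the starting point. For $\zeta_1,\zeta_2\in C_b^1(G)$ and $t>0$, the quantity to be differentiated is
$$\Theta_t(\alpha)\doteq\E_{x_0(\alpha)}\left[\int_0^t\zeta_1(Z(s))\,ds+\zeta_2(Z(t))\right].$$

\subsection{Assumptions}

The first two assumptions are those of \cite{LR} and are always in force.

\begin{ass}\label{ass:geo}
The following hold for each $\alpha\in U$.
\begin{itemize}
\item[(a)] For each $x\in G$ the vectors $d_i$, $i\in\allN(x)$, are linearly independent.
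\item[(b)] There are $\delta>0$ and a compact, convex, symmetric neighborhood $B$ of $0$ such that, if $z\in\partial B$ and $|\ip{z,n_i}|<\delta$, then every normal to $B$ at $z$ is orthogonal to $d_i$.
\item[(c)] There are maps $\pi:\R^J\to G$ and $\xi:\R^J\to\R_+^N$ such that $\pi(y)=y+R\xi(y)$, $\xi=0$ on $G$, and $\xi^i(y)>0$ only if $\pi(y)\in F_i$.
\end{itemize}
\end{ass}

\begin{ass}\label{ass:coef}
The functions $x_0,R,b,\sigma$ are continuously differentiable. The first derivatives of $R,b,\sigma$ are bounded and H\"older continuous with exponent $\gamma\in(0,1]$. For each $\alpha$, the matrix $a(\alpha,\cdot)$ is uniformly positive definite on $G$.
\end{ass}

Under Assumption \ref{ass:geo}, for each fixed $\alpha$ the SP has a unique solution for every input, and $f\mapsto z$ is Lipschitz in the supremum norm \cite{DI,Ramanan,LR}. In particular $\pi$ and $\xi$ are unique and continuous. With Assumption \ref{ass:coef}, the reflected diffusion exists, is pathwise unique and is strong Markov \cite[Theorem 2.13]{LR}.

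The next assumption is used only where stated. Since our results are local in $\alpha$, one may shrink $U$ to verify it. It then holds for every RBM whose data depend smoothly on $\alpha$.

\begin{ass}\label{ass:smooth}
The function $R$ is infinitely differentiable. The coefficients $b$ and $\sigma$ extend to infinitely differentiable functions on $U\times\R^J$ that are bounded together with all their derivatives, and $a$ is uniformly positive definite there.
\end{ass}

\subsection{The Euler scheme and the estimator}

Call $I\subseteq\allN$ \emph{admissible} if $I\subseteq\allN(x)$ for some $x\in G$. For such $I$, let $\nn_I$ and $R_I$ be the matrices with columns $n_i$ and $d_i$, $i\in I$. Let $\hyper_I$ be the kernel of $\nn_I^T$ and $D_I$ the range of $R_I$. Then $\R^J=\hyper_I\oplus D_I$ (see the proof of Lemma \ref{lem:norm}), and the projection onto $\hyper_I$ along $D_I$ is
$$\proj_I\doteq\mathrm{Id}-R_I(\nn_I^TR_I)^{-1}\nn_I^T.$$

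Let $\delta_nW\doteq W(t_n)-W(t_{n-1})$. Starting from $Z_0=x_0(\alpha)$ and $\J_0=x_0'(\alpha)$, define
\begin{align}
\Xi_n&\doteq Z_{n-1}+b\Delta+\sigma\delta_nW,\qquad Z_n\doteq\pi(\Xi_n),\qquad\xi_n\doteq\xi(\Xi_n),\notag\\
\J_n&\doteq\proj_{\allN(Z_n)}\big[\J_{n-1}+(b_\alpha+b_x\J_{n-1})\Delta+(\sigma_\alpha+\sigma_x\J_{n-1})\delta_nW+R'\xi_n\big],\label{eq:J}
\end{align}
with all coefficients evaluated at $Z_{n-1}$. We also use the chain $(Z_n)$ with other starting points. On $[t_n,t_{n+1})$ set $Z^\Delta=Z_n$, $\J^\Delta=\J_n$ and $L^\Delta=\xi_1+\dots+\xi_n$. Let $\wh X$ be defined like $X$ with $Z^\Delta$ in place of $Z$, and set $X^\Delta=\wh X(t_n)$ on $[t_n,t_{n+1})$. Then $(Z^\Delta,L^\Delta)$ solves the SP for $X^\Delta$. The IPA estimator is
$$\wh\Theta^\Delta_t\doteq\int_0^t\zeta_1'(Z^\Delta(s))\J^\Delta(s)\,ds+\zeta_2'(Z^\Delta(t))\J^\Delta(t).$$

\begin{theorem}[{\cite[Theorems 2.13 and 3.3, Corollary 3.7, Lemmas 8.2 and 8.3]{LR}}]\label{thm:LR}
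The function $\Theta_t$ is differentiable, and $\E[\wh\Theta_t^\Delta]\to\Theta_t'(\alpha)$ as $\Delta\downarrow0$. For each $p<\infty$, the norm $\norm{\sup_{s\le t}(|L^\Delta(s)|+|\J^\Delta(s)|)}_p$ is bounded in $\Delta$, and
$$\Big\lVert\sup_{s\le t}\big(|Z^\Delta(s)-Z(s)|+|L^\Delta(s)-L(s)|\big)\Big\rVert_p=O(h\lambda^{1/2}).$$
\end{theorem}

\section{Main results}\label{sec:main}

Fix $\alpha\in U$ and $t>0$.

\subsection{A rate under the original assumptions}

\begin{theorem}\label{thm:rate}
For every $\ve>0$, $\E[\wh\Theta^\Delta_t]-\Theta_t'(\alpha)=O(\Delta^{\gamma/6-\ve})$ as $\Delta\downarrow0$.
\end{theorem}

\subsection{Expansion of the weak error}

Let $\mathsf h$ be the first strict ladder height of a random walk with standard normal steps. By \cite{Siegmund},
\be\label{eq:beta}\beta\doteq\frac{\E[\mathsf h^2]}{2\E[\mathsf h]}=-\frac{\zeta_{\mathrm R}(1/2)}{\sqrt{2\pi}}\approx0.5826,\ee
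where $\zeta_{\mathrm R}$ is the Riemann zeta function. Given a Lipschitz function $\zeta$ on $G$ and $s>0$, put
$$u(r,x)\doteq\E_x[\zeta(Z(s-r))],\qquad q_i\doteq\ip{d_i,D^2u\,d_i},\qquad\sigma_i\doteq\ip{n_i,an_i}^{1/2}.$$
Under Assumption \ref{ass:smooth}, $u$ is smooth for $r<s$ away from the corners (Lemma \ref{lem:reg}). Define
\be\label{eq:c}\cc_s^\zeta(\alpha,x)\doteq-\beta\sum_{i\in\allN}\E_x\int_0^s1_{\{\allN(Z(r))=\{i\}\}}\,\sigma_i(Z(r))\,q_i(r,Z(r))\,dL^i(r).\ee

\begin{theorem}\label{thm:weak}
Suppose Assumption \ref{ass:smooth} holds, and let $T<\infty$. There are a neighborhood $V$ of $\alpha$ and constants $\eta,C>0$ with the following property. For every parameter $\wt\alpha\in V$, every $x\in G$, every $\zeta$ with $\Lip(\zeta)\le1$ and all $0<\Delta\le s\le T$, the expectation defining $\cc^\zeta_s(\wt\alpha,x)$ converges absolutely and
$$\Big|\E_x[\zeta(Z^\Delta(s))]-\E_x[\zeta(Z(s))]-\cc^\zeta_s(\wt\alpha,x)\sqrt\Delta\Big|\le Cs^{-1/4}\Delta^{(1+\eta)/2}.$$
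\end{theorem}

\subsection{Expansion of the bias}

Our main result says that this expansion can be differentiated term by term.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass:smooth} holds. For $\zeta\in C^1_b(G)$ and $s>0$, the derivative
$$\dot\cc_s^\zeta\doteq\frac{d}{d\ve}\Big|_{\ve=0}\cc_s^\zeta\big(\alpha+\ve,\,x_0(\alpha)+\ve x_0'(\alpha)\big)$$
exists, and it is integrable in $s$ over $(0,t]$. There is $\eta>0$ such that, as $\Delta\downarrow0$,
$$\E[\wh\Theta^\Delta_t]=\Theta_t'(\alpha)+\mathsf B_t\sqrt\Delta+O\big(\Delta^{(1+\eta)/2}\big),\qquad\mathsf B_t\doteq\int_0^t\dot\cc_s^{\zeta_1}\,ds+\dot\cc_t^{\zeta_2}.$$
\end{theorem}

As in the unconstrained case \cite{TT}, an expansion permits extrapolation.

\begin{cor}\label{cor:extrap}
Under Assumption \ref{ass:smooth}, the estimator $2\wh\Theta_t^{\Delta/4}-\wh\Theta_t^\Delta$ has bounded variance and bias $O(\Delta^{(1+\eta)/2})$. Averaging independent copies achieves root mean square error $\ve$ with $O(\ve^{-2-2/(1+\eta)})$ Euler steps, compared with $O(\ve^{-4})$ for $\wh\Theta_t^\Delta$.
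\end{cor}

\begin{proof}
The terms of order $\sqrt\Delta$ cancel, and the variance is bounded by Theorem \ref{thm:LR}. Take $\ve^{-2}$ copies and choose $\Delta$ so that the bias is of order $\ve$.
\end{proof}

\section{An example}\label{sec:example}

Let $Z$ be an RBM on $\R_+$ with initial point $x>0$, drift $b$ and variance $\sigma^2$. Take $\zeta_1=0$ and $\zeta_2(y)=y$, and let $\tau_0$ be the hitting time of $0$. Then $u_x(r,y)=\P_y(\tau_0>t-r)$. It\^o's formula for $u_x(r,Z(r))$ gives $\E\int_0^tu_{xx}(r,0)\,dL(r)=\P_x(\tau_0\le t)$. Hence, in agreement with \cite{AGP},
$$\cc_t=-\beta\sigma\,\P_x(\tau_0\le t)=-\beta\sigma\left[\Phi\Big(\frac{-x-bt}{\sigma\sqrt t}\Big)+e^{-2bx/\sigma^2}\Phi\Big(\frac{bt-x}{\sigma\sqrt t}\Big)\right],$$
where $\Phi$ is the standard normal distribution function. At $t=1$ and $(x,b,\sigma)=(1,-1,1)$, the coefficient $\mathsf B_1$ equals $0.269$, $0.196$ and $-0.462$ for the parameters $x$, $b$ and $\sigma$, respectively. So the order $\sqrt\Delta$ cannot be improved for any of them.

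This example was simulated in \cite[Table 1]{LR}. The table below lists the errors reported there, with the prediction $\mathsf B_1\sqrt\Delta$ in parentheses. The reported 95\% half-widths lie between $.0025$ and $.0035$. Eight of the nine predictions fall in the confidence intervals, and the exception occurs at the coarsest step.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\Delta$&$\partial_x$&$\partial_b$&$\partial_\sigma$\\\hline
$10^{-2}$&$.0315\ (.0269)$&$.0176\ (.0196)$&$-.0472\ (-.0462)$\\
$10^{-3}$&$.0095\ (.0085)$&$.0060\ (.0062)$&$-.0154\ (-.0146)$\\
$10^{-4}$&$.0040\ (.0027)$&$.0042\ (.0020)$&$-.0070\ (-.0046)$\\\hline
\end{tabular}
\end{center}

\section{The Skorokhod problem and its linearization}\label{sec:sp}

We need bounds that are uniform near $\alpha$, although Assumption \ref{ass:geo} contains no uniformity. We obtain them by working with one corner at a time. Put
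$$I_r(x)\doteq\{i:\gap_i(x)\le r\}.$$
If $I$ is not admissible, the linear function $\sum_{i\in I}\gap_i$ attains a positive minimum on $G$. Hence there is $r_0>0$ such that $I_{r_0}(x)$ is admissible for every $x\in G$.

\subsection{Products of projections}

The first lemma is a dual form of Assumption \ref{ass:geo}(b), in the spirit of \cite{DR}.

\begin{lem}\label{lem:norm}
There are a compact neighborhood $V$ of $\alpha$ and $C<\infty$ such that, for each parameter in $V$ and each admissible $I$, some norm on $\R^J$ satisfies $C^{-1}|y|\le\norm y\le C|y|$ and
\be\label{eq:dual}|y-\proj_{I'}^Ty|\le C\big(\norm y-\norm{\proj_{I'}^Ty}\big),\qquad y\in\R^J,\ I'\subseteq I.\ee
At the parameter $\alpha$ itself, one norm serves for all $I$.
\end{lem}

\begin{proof}
Let $\mu$ be the gauge of $B$ at the parameter $\alpha$. If $|\ip{z,n_i}|<\delta\mu(z)$, every subgradient of $\mu$ at $z$ is orthogonal to $d_i$. Therefore a nonzero $z\in\hyper_I$ minimizes $\mu$ on $z+D_I$, and for $i\in I$ the function $r\mapsto\mu(z+rd_i)$ is constant for $|r|\le\delta\mu(z)$.

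The first fact gives $\hyper_I\cap D_I=\{0\}$. By a dimension count the $n_i$, $i\in I$, are independent and $\R^J=\hyper_I\oplus D_I$. It also gives $\proj_IB=B\cap\hyper_I$. By convexity, and after decreasing $\delta$ if necessary, the second fact gives $z\pm\delta d_i\in B$ for $z\in B\cap\hyper_I$ and $i\in I$. With $\norm y\doteq\max_{z\in B}\ip{y,z}$ we obtain
$$\norm y-\norm{\proj_I^Ty}\ge\delta\max_{i\in I}|\ip{y,d_i}|\ge c|R_I^Ty|.$$
Since $y-\proj_I^Ty=\nn_I(R_I^T\nn_I)^{-1}R_I^Ty$, this proves \eqref{eq:dual} at $\alpha$.

Mark with a tilde the objects belonging to a nearby parameter $\wt\alpha$. Choose a matrix $A=\mathrm{Id}+O(|\wt\alpha-\alpha|)$ with $AR_I=\wt R_I$. For $I'\subseteq I$ we have $R_{I'}^TA^Ty=\wt R_{I'}^Ty$, and so
$$|A^T\wt\proj_{I'}^Ty-\proj_{I'}^TA^Ty|\le C|\wt\alpha-\alpha|\,|\wt R_{I'}^Ty|.$$
Thus $\norm{A^Ty}-\norm{A^T\wt\proj_{I'}^Ty}\ge(c-C|\wt\alpha-\alpha|)|\wt R_{I'}^Ty|$, and the norm $y\mapsto\norm{A^Ty}$ has the required properties.
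\end{proof}

From now on the parameter lies in $V$, which we may shrink, and constants are uniform over $V$. Given admissible sets $I_k$ and vectors $\psi_k$, consider the recursion
\be\label{eq:rec}\phi_0=\psi_0,\qquad\phi_k=\proj_{I_k}(\phi_{k-1}+\psi_k-\psi_{k-1}),\quad1\le k\le n.\ee

\begin{lem}\label{lem:rec}
There are $C<\infty$ and $\theta\in(0,1)$ such that the following hold whenever all $I_k$ lie in one admissible set $I$.
\begin{itemize}
\item[(i)] $|\phi_n|\le C\max_k|\psi_k|$. At the parameter $\alpha$ this holds for arbitrary admissible $I_k$.
\item[(ii)] Suppose $\psi_k\equiv v\in D_I$ and $\{1,\dots,n\}$ contains $m$ disjoint intervals over each of which the union of the $I_k$ is $I$. Then $|\phi_n|\le C\theta^m|v|$.
\end{itemize}
\end{lem}

\begin{proof}
Put $y_n=y$ and $y_{k-1}=\proj_{I_k}^Ty_k$. By \eqref{eq:dual},
\be\label{eq:tv}\sum_{k=1}^n|y_k-y_{k-1}|\le C(\norm{y_n}-\norm{y_0}).\ee
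Summation by parts gives $\ip{y,\phi_n}=\ip{y,\psi_n}-\sum_k\ip{y_k-y_{k-1},\psi_k}$, which proves (i).

For (ii), let $\norm y_*\doteq\min\{\norm{y+w}:w\perp D_I\}$. This seminorm is comparable to $|R_I^Ty|$. Each $\proj_{I_k}^T$ fixes $D_I^\perp$, so it does not increase $\norm\cdot_*$. Consider a single interval, so that $I_1\cup\dots\cup I_n=I$. We may assume $\norm y=\norm y_*$. For each $i\in I$, some $y_k$ is orthogonal to $d_i$. So \eqref{eq:tv} gives $\norm y\le C|R_I^Ty|\le C(\norm y-\norm{y_0})$, that is, $\norm{y_0}_*\le\theta\norm y_*$ for some $\theta<1$. With $m$ intervals, $\ip{y,\phi_n}=\ip{y_0,v}\le C\theta^m|y||v|$.
\end{proof}

\subsection{Lipschitz and contraction estimates}

On the convex set of $y$ for which $\{i:\xi^i(y)>0\}$ equals a given $I$, we have
\be\label{eq:pi}(\xi^i(y))_{i\in I}=-(\nn_I^TR_I)^{-1}(\gap_i(y))_{i\in I},\qquad\pi(y)-\pi(y')=\proj_I(y-y').\ee
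Hence $\pi$ and $\xi$ are Lipschitz, uniformly over $V$. By uniqueness, $\pi^{\wt\alpha}(y)=\pi^\alpha(y+(R(\wt\alpha)-R(\alpha))\xi^{\wt\alpha}(y))$, so $\pi$ is also locally Lipschitz in the parameter.

For almost every $y$ the set $I$ equals $\allN(\pi(y))$ and is unchanged by small variations of $y$ and $\alpha$. Differentiating \eqref{eq:pi} there gives $d\pi=\proj_I(dy+R'\xi\,d\alpha)$. Since $\Xi_n$ has a density, the Euler chain is almost surely differentiable in the parameter, the starting point and the increments $\delta_nW$. In particular $\J_n=\partial_\alpha Z_n$. For fixed $\Delta$ the difference quotients are bounded by polynomials in the increments, so we may differentiate under the expectation.

For admissible $I$ let $G_I\doteq\{x:\gap_i(x)\ge0,\ i\in I\}$. The faces in $I$ alone satisfy Assumption \ref{ass:geo}: for (c), dilate $\pi$ about a point $x$ with $\allN(x)=I$. So the SP in $G_I$ is well posed, and $(z,\ell)$ depends continuously on the input.

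\begin{lem}\label{lem:sm}
There are $\kappa<\infty$ and $r_1>0$ with the following properties. Let $(z,\ell)$ and $(z',\ell')$ solve the SP for $f$ and $f'$ on $[0,\tau]$.
\begin{itemize}
\item[(i)] In $G_I$, $\norm{z-z'}_\infty+\norm{\ell-\ell'}_\infty\le\kappa\norm{f-f'}_\infty$.
\item[(ii)] In $G_I$, suppose $f'=f+v$ with $v\in D_I$, and $[0,\tau]$ contains $m$ disjoint intervals on each of which every $\ell^i$, $i\in I$, increases by more than $2\kappa|v|$. Then $z'(\tau)-z(\tau)\in D_I$ and $|z'(\tau)-z(\tau)|\le C\theta^m|v|$.
\item[(iii)] In $G$, the bound in (i) holds if $f$ and $f'$ oscillate by at most $r_1$ on $[0,\tau)$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) and (ii) we may assume that the inputs are step functions. Consider the inputs $f+r(f'-f)$, $0\le r\le1$, and let $I_k$ be the set of $i$ for which the constraining term $\ell^i$ increases at the $k$th step. The values of $r$ that give a prescribed sequence $(I_k)$ form an interval, since they are described by linear equations and inequalities. On this interval the solution is affine in $r$, and by \eqref{eq:pi} its slope solves \eqref{eq:rec} with $\psi=f'-f$. Integrating over $r$ and using Lemma \ref{lem:rec}(i) bounds $z-z'$. The bound on $\ell-\ell'$ follows because $R_I$ is injective. In case (ii), part (i) shows that for every $r$ all faces in $I$ push during each of the $m$ intervals, so Lemma \ref{lem:rec}(ii) applies.

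For (iii), suppose first that $|f(0)-f'(0)|\le r_1$, and let $I=I_{r_0}(f(0))$. Apply (i) with a constant input. If $r_1$ is small, both solutions in $G_I$ stay within $r_0$ of $f(0)$ on $[0,\tau)$, so they are the solutions in $G$. A jump at $\tau$ is covered by the Lipschitz continuity of $\pi$ and $\xi$. In general, cut the segment from $f$ to $f'$ into short pieces.
\end{proof}

\section{A rate under the original assumptions}\label{sec:rate}

We imitate the perturbation of the parameter by a slightly delayed shift of the Brownian motion. This is an approximate integration by parts of the kind used in \cite{HM}. Its advantage is that the resulting weight does not involve the discontinuous process $\J^\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $v=x_0'(\alpha)$, and let $\tau=m\Delta\le t\wedge1$ with $m$ a positive integer. Put $\Psi(r)=0$ for $r<0$, and for $r\ge0$ let
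\begin{align*}
\Psi(r)&\doteq v+\int_0^rb_\alpha(Z(s))\,ds+\int_0^r\sigma_\alpha(Z(s))\,dW(s)+R'L(r),\\
k(r)&\doteq\tau^{-1}(\sigma^Ta^{-1})(Z(r))\,\big(\Psi(r)-\Psi(r-\tau)\big).
\end{align*}
Let $\mathcal W\doteq\int_0^t\ip{k,dW}$ and $F\doteq\int_0^t\zeta_1(Z(s))\,ds+\zeta_2(Z(t))$. Define $\Psi_n$ like $\Psi(t_n)$ with $(Z^\Delta,L^\Delta)$ in place of $(Z,L)$, and set $\Psi^\Delta=\Psi_n$ on $[t_n,t_{n+1})$. Define $k^\Delta$, $\mathcal W^\Delta$ and $F^\Delta$ from $(Z^\Delta,\Psi^\Delta)$ in the same way.

The function $\sigma^Ta^{-1}$ is bounded and its derivative grows at most polynomially. So Theorem \ref{thm:LR}, the H\"older continuity of $b_\alpha$ and $\sigma_\alpha$, and It\^o's isometry give
\be\label{eq:A1}|\E[F^\Delta\mathcal W^\Delta]-\E[F\mathcal W]|\le C\tau^{-1}\Delta^{\gamma/2-\ve}.\ee
We claim that
\be\label{eq:A2}|\E[\wh\Theta_t^\Delta]-\E[F^\Delta\mathcal W^\Delta]|\le C\tau^{1/2-\ve}.\ee
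Granting this, apply both bounds with the same $\tau$ and the steps $2^{-l}\Delta$, and let $l\to\infty$. By Theorem \ref{thm:LR}, $|\Theta_t'(\alpha)-\E[F\mathcal W]|\le C\tau^{1/2-\ve}$. The theorem follows on taking $\tau$ of order $\Delta^{\gamma/3}$.

To prove \eqref{eq:A2}, let $\J^k_n$ be the derivative of $Z_n$ when each $\delta_jW$ is moved in the direction $k^\Delta(t_{j-1})\Delta$. By Gaussian integration by parts, $\E[F^\Delta\mathcal W^\Delta]$ is the mean of $\wh\Theta^\Delta_t$ with $\J^k$ in place of $\J$. The difference $\phi_n=\J_n-\J_n^k$ solves \eqref{eq:rec} with $I_n=\allN(Z_n)$ and input
$$\Big(\Psi_n-\frac1m\sum_{j=n-m}^{n-1}\Psi_j\Big)+\sum_{j=1}^n\big(b_x\phi_{j-1}\Delta+\sigma_x\phi_{j-1}\delta_jW\big).$$
The first bracket equals $(1-n/m)^+v$ plus a term bounded by the largest oscillation of $\Psi^\Delta$ over a subinterval of $[0,t]$ of length $\tau$.

Over one such interval, $X^\Delta$ oscillates by more than $r_1$ with probability negligible in $\tau$. By Lemma \ref{lem:sm}(iii) and Theorem \ref{thm:LR}, the oscillation of $\Psi^\Delta$ over that interval is then $O(\sqrt\tau)$ in every $L^p$. So the largest oscillation is $O(\tau^{1/2-\ve})$ in $L^2$.

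Each function $\gap_i(x_0(\cdot))$ with $i\in\allN(x_0(\alpha))$ has a minimum at $\alpha$, so
\be\label{eq:tangent}x_0'(\alpha)\in\hyper_{\allN(x_0(\alpha))}.\ee
Hence the solution of \eqref{eq:rec} with input $(1-n/m)^+v$ equals that input, unless the chain meets a face not containing $x_0(\alpha)$ by time $\tau$. This event has probability $O(\tau)$. By linearity, Lemma \ref{lem:rec}(i) and Doob's inequality,
$$\E|\phi_n|^2\le C1_{\{n<m\}}+C\tau^{1-2\ve}+C\sum_{j<n}\E|\phi_j|^2\Delta.$$
Gronwall's lemma gives $\E|\phi_n|^2\le C1_{\{n<m\}}+C\tau^{1-2\ve}$, and \eqref{eq:A2} follows.
\end{proof}

\section{Estimates for the diffusion and the Euler chain}\label{sec:basic}

From here on Assumption \ref{ass:smooth} holds, $T<\infty$ is arbitrary but fixed, and $h$ is small. Constants do not depend on $\Delta$, the starting point or the parameter in $V$.

\begin{lem}\label{lem:basic}
Let $p<\infty$.
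\begin{itemize}
\item[(i)] For $\tau\le T$, the variable $\Upsilon=\sup_{t\le\tau}(|Z(t)-Z(0)|+|L(t)|)$ satisfies $\norm\Upsilon_p\le C\sqrt\tau$ and $\P(\Upsilon\ge r)\le Ce^{-cr^2/\tau}$ for $r\le1+T$. The same holds for $(Z^\Delta,L^\Delta)$.
\item[(ii)] Two copies of $Z$, or of $Z^\Delta$, started at $x$ and $y$ and driven by the same $W$ have a supremum distance on $[0,T]$ of $L^p$ norm at most $C|x-y|$.
\item[(iii)] $\norm{\sup_{t\le T}(|Z^\Delta(t)-Z(t)|+|X^\Delta(t)-X(t)|)}_p\le Ch\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Given one or two inputs, let $\tau_0=0$ and let $\tau_{m+1}$ be the first time after $\tau_m$ at which one of them has moved by $r_1/4$. The coefficients are bounded, so $\P(\tau_{m+1}-\tau_m\le t\mid\mathcal F_{\tau_m})\le Ct$. It follows that $\P(\tau_m<T)\le e^{\mu T}(C/\mu)^m$ for every $\mu>0$. Thus this probability decays faster than any exponential in $m$. Part (i) follows by applying Lemma \ref{lem:sm}(iii), with one input constant, on each $[\tau_m,\tau_{m+1}]$, and using the exponential martingale inequality.

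For (iii), define $\tau_m$ from $X$ and $\wh X$, and stop all processes when $|X^\Delta-\wh X|$ reaches $h\lambda$. W.h.p.\ this does not happen before $T$, and by (i) the exceptional event can be ignored. Let $D(t)=h\lambda+\sup_{r\le t}|Z^\Delta(r)-Z(r)|$. For $t\in[\tau_m,\tau_{m+1}]$, Lemma \ref{lem:sm}(iii) bounds $D(t)$ by a constant times the sum of $D(\tau_m)$ and the oscillation of $\wh X-X$ on $[\tau_m,t]$. The Burkholder--Davis--Gundy and Gronwall inequalities give $\norm{D(\tau_{m+1}\wedge T)}_{2p}\le C\norm{D(\tau_m\wedge T)}_{2p}$. Therefore
$$\norm{D(T)}_p\le\sum_{m\ge0}C^{m+1}h\lambda\,\P(\tau_m<T)^{1/(2p)}\le Ch\lambda.$$
The bound on $X^\Delta-X$ follows. Part (ii) is proved in the same way, with $|x-y|$ in place of $h\lambda$ and without stopping.
\end{proof}

Let $P_t$ be the semigroup of $Z$, let $P$ be the transition operator of $(Z_n)$, and let $\bar P$ be that of the Euler chain on $\R^J$ without projection. The next lemma is a discrete Bismut--Elworthy--Li estimate \cite{EL}.

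\begin{lem}\label{lem:grad}
For bounded Borel $f$ and $t,t_n\in(0,T]$,
$$\Lip(P^nf)+\Lip(\bar P^nf)\le Ct_n^{-1/2}\norm f_\infty,\qquad\Lip(P_tf)\le Ct^{-1/2}\norm f_\infty.$$
For Lipschitz $f$, $\Lip(P^nf)+\Lip(\bar P^nf)\le C\Lip(f)$ and $\norm{D^2\bar P^nf}_\infty\le Ct_n^{-1/2}\Lip(f)$.
\end{lem}

\begin{proof}
The Lipschitz bounds for Lipschitz $f$ follow from Lemma \ref{lem:basic}(ii) and its analogue without boundary. Differentiating the Gaussian density of $\Xi_1$ shows that $Pf$ is smooth and $\nabla Pf(x)=\E_x[f(Z_1)H(x,\delta_1W)]$. Here $H(x,\delta_1W)$ has mean zero for every $x$, and it and its $x$-derivatives have moments of the order of the corresponding powers of $1/h$. Let $\phi_k$ be the Jacobian of $Z_k$ in an interior starting point. Its moments are bounded by Lemma \ref{lem:basic}(ii). For $1\le k\le n$, the chain rule and the Markov property give
$$\nabla P^nf(x)=\E_x[\nabla P^{n-k+1}f(Z_{k-1})\phi_{k-1}]=\E_x[f(Z_n)H(Z_{k-1},\delta_kW)\phi_{k-1}].$$
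Average over $k$. The resulting weight $\mathcal W_n$ is an average of $n$ martingale differences, so $\norm{\mathcal W_n}_2\le Ct_n^{-1/2}$. This proves the bound for $P^n$, and the same argument applies to $\bar P^n$. The bound for $P_t$ follows by letting $\Delta\downarrow0$ for Lipschitz $f$. It is then a bound in total variation and extends to Borel $f$.

Without projection the chain is smooth in $x$, and its first two derivatives have bounded moments. So $\nabla_x\mathcal W_n$ is again centered with $L^2$ norm at most $Ct_n^{-1/2}$. Differentiating once more gives, for smooth $f$,
$$D^2\bar P^nf(x)=\E_x\big[\nabla f(Z_n)\phi_n\otimes\mathcal W_n+(f(Z_n)-f(x))\nabla_x\mathcal W_n\big].$$
This proves the last bound.
\end{proof}

\begin{lem}\label{lem:occ}
For $r\ge h$ and $t_n\le T$,
\be\label{eq:occ}\sum_{k<n}\P(\gap(Z_k)\le r)\,\Delta\le Cr\sqrt{t_n}.\ee
For $r>0$ and $0<t\le T$,
\be\label{eq:small}\P(\gap(Z(t))\le r)\le Cr^{1/2}t^{-1/4}.\ee
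\end{lem}

\begin{proof}
Let $Y_k=\gap_i(Z_k)$ and $\varphi(y)=(y^2+r^2)^{1/2}$. The function $\varphi$ is convex and $1$-Lipschitz, and $\varphi''\ge c/r$ on $[-2r,2r]$. By ellipticity,
$$\E[\varphi(Y_{k+1})-\varphi(Y_k)]\ge c\frac\Delta r\P(Y_k\le r)-C\Delta-C\E|\xi_{k+1}|.$$
Summing and using Lemma \ref{lem:basic}(i) gives \eqref{eq:occ}. Letting $\Delta\downarrow0$ gives the corresponding bound for $Z$.

Let $f=1_{\{\gap\le r\}}$. By Lemma \ref{lem:grad}, $|P_{t+t'}f(x)-P_tf(x)|=|\E_x[P_tf(Z(t'))]-P_tf(x)|\le C\sqrt{t'/t}$. Averaging over $t'\in[0,\tau]$ yields $P_tf\le Cr/\sqrt\tau+C\sqrt{\tau/t}$. If $r\le\sqrt t$, take $\tau=r\sqrt t$. Otherwise \eqref{eq:small} is trivial.
\end{proof}

\section{Expansion of the weak error}\label{sec:weak}

Fix $s\le T$ and $\zeta$ with $\Lip(\zeta)\le1$, and let $u$ and $q_i$ be as in Section \ref{sec:main}. By Lemma \ref{lem:basic},
\be\label{eq:ulip}|u(t,x)-u(t',x')|\le C(|x-x'|+|t-t'|^{1/2}).\ee

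\subsection{Regularity away from the corners}

Let $\mathcal A\doteq\frac12\tr(aD^2)+\ip{b,\nabla}$ and
$$\rr(t,x)\doteq\min\big(\gap^*(x),\sqrt{s-t}\big).$$

\begin{lem}\label{lem:reg}
On $\{\rr>0\}$ the function $u$ is smooth up to the boundary, $(\partial_t+\mathcal A)u=0$, and $\ip{\nabla u,d_i}=0$ on $F_i$. Moreover $|\partial_t^lD^ju|\le C_{j,l}\,\rr^{1-j-2l}$ for $j+l\ge1$.
\end{lem}

\begin{proof}
Let $\rr=\rr(t,x)$, and subtract the constant $u(t,x)$ from $u$. The cylinder $\mathcal Q'=[t,t+\rr^2/2]\times(\ball(x,\rr/2)\cap G)$ meets at most one face. Until it leaves $\mathcal Q'$, the process is therefore a diffusion reflected in a half-space. Let $\mathcal Q$ be the cylinder of half the size. Choose a smooth compactly supported $\varphi\ge0$ that vanishes on $\mathcal Q$ and is positive on a shell which every path must cross before leaving $\mathcal Q'$. Choose smooth functions $u_k$, bounded by $C\rr$, that converge to $u$ uniformly on $\mathcal Q'$.

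Consider the equation $(\partial_t+\mathcal A-k\varphi)v_k=-k\varphi u_k$ in the half-space, with the oblique boundary condition and zero data at a time beyond the support of $\varphi$. It has a smooth bounded solution \cite[Theorem IV.5.3]{LSU}. By It\^o's formula, $v_k$ is the mean of $u_k$ at the time when the half-space process is killed at rate $k\varphi$. From a point of $\mathcal Q$, killing occurs before the exit from $\mathcal Q'$ with probability tending to one. Since $u(\cdot,Z(\cdot))$ is a martingale, $v_k\to u$ on $\mathcal Q$. Each $v_k$ solves the homogeneous problem on $\mathcal Q$ and is bounded by $C\rr$. The local Schauder estimates \cite[Theorem IV.10.1]{LSU}, rescaled by $\rr$, complete the proof.
\end{proof}

\subsection{The contribution of the corners}

For an exponent $\omega\in[1/2,1)$ to be chosen, let
$$\psi_r(t,x)\doteq r^\omega+\sup|\ip{\nabla u(t',y),d_i}|.$$
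The supremum is over $i\in I_r(x)$, interior points $y\in\ball(x,r)$ of $G$, and $t'\in[0,s)$ with $|t'-t|\le r^2$. It is zero if $I_r(x)$ is empty. For $k\ge2$ put
$$A_k(r)\doteq r^{-2}\,\E\int_0^s\psi_r(t,Z(t))\,1_{\{|I_r(Z(t))|\ge k\}}\,dt.$$
Thus $A_2(r)$ counts the visits to within $r$ of a corner, each weighted by the effect of a push at that visit. The following estimate is proved in Section \ref{sec:corner}.

\begin{prop}\label{prop:corner}
There are $\omega\in[1/2,1)$ and $\eta>0$ such that $A_2(r)\le Cr^\eta s^{-1/4}$ for $0<r\le1$.
\end{prop}

If $|x-x'|\le r'$ and $|t-t'|\le r'^2$, then $I_r(x)\subseteq I_{r+r'}(x')$ and $\psi_r(t,x)\le\psi_{r+r'}(t',x')$. Let $S$ range over nonoverlapping subintervals of $[0,s]$ with lengths comparable to $r^2/\log^2r$. Except with probability negligible in $r$, the process moves by less than $r$ on each of them. Hence, for small $r$ and up to a negligible error,
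\be\label{eq:sample}\E\sum_S\sup_{t\in S}\psi_r(t,Z(t))1_{\{|I_r(Z(t))|\ge k\}}\le C(\log^2r)\,A_k(2r).\ee

\begin{lem}\label{lem:int}
For $0<\rho\le1+T$,
$$\sum_i\E\int_0^s1_{\{0<\rr(t,Z(t))\le\rho\}}\,|q_i(t,Z(t))|\,dL^i(t)\le C\rho^\eta s^{-1/4}.$$
In particular, \eqref{eq:c} converges absolutely.
\end{lem}

\begin{proof}
Let $x\in F_i$ and $\rr=\rr(t,x)>0$. The function $w=\ip{\nabla u,d_i}$ vanishes on $F_i$. By Lemma \ref{lem:reg}, $|(\partial_t+\mathcal A)w|\le C/\rr$ on the cylinder $\mathcal Q$ used there. The boundary gradient estimate for the Dirichlet problem gives
\be\label{eq:q}|q_i(t,x)|\le C\Big(\rr^{-1}\sup_{\mathcal Q}|w|+1\Big)\le C\rr^{-1}\psi_\rr(t,x).\ee

It suffices to prove the bound $Cr^\eta s^{-1/4}$ for the part of the integral where $r/2<\rr\le r$, and to sum over dyadic $r$. We may assume that $r$ is small and $r\le2\sqrt s$. At the times in question, either $\gap^*(Z(t))\le r$ or $s-t\le r^2$.

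For the first case, partition $[0,s]$ into intervals as in \eqref{eq:sample}. Except with negligible probability, $L$ increases by at most $r$ on each. By \eqref{eq:q} the contribution is at most $C(\log^2r)A_2(2r)$, and Proposition \ref{prop:corner} applies.

In the second case the contribution is at most $Cr^{-1}\E|L(s)-L(s')|$, where $s'=(s-r^2)^+$. This is bounded by a constant, which is enough if $s\le2r^2$. Otherwise, by Lemma \ref{lem:basic}(i) and \eqref{eq:small}, it is at most
$$C\,\P\big(\gap(Z(s'))\le r|\log r|\big)+Cr\le C(r|\log r|)^{1/2}s^{-1/4}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

The constant $\beta$ enters through a classical renewal argument.

\begin{lem}\label{lem:wald}
Let $(\Sigma_n)$ be a random walk with standard normal steps and $\Sigma_0=0$, let $y\ge0$, and let $\bar\xi_n$ be the increments of $\max_{k\le n}(-y-\Sigma_k)^+$. Then $|\E\sum_{n\le m}(\bar\xi_n^2-2\beta\bar\xi_n)|\le C$, uniformly in $m$ and $y$.
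\end{lem}

\begin{proof}
Let $\nu_1<\nu_2<\cdots$ be the times at which $\bar\xi_n>0$. The values at $\nu_2,\nu_3,\dots$ are independent copies of $\mathsf h$. Let $j\le m+1$ be the first index with $\nu_j>m$. By Wald's identity and \eqref{eq:beta}, the sum of $\bar\xi^2-2\beta\bar\xi$ over $\nu_2,\dots,\nu_j$ has mean zero. It differs from the sum in the statement by the terms at $\nu_1$ and $\nu_j$. Given its time and the past, each of $\bar\xi_{\nu_1}$ and $\bar\xi_{\nu_j}$ is the excess of a standard normal variable over a nonnegative level. So both have bounded second moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Lemmas \ref{lem:basic}(i) and \ref{lem:int}, we may assume that $h$ is small. Let $\rho=h^{1/100}$. If $s\le4\rho^2$, the weak error is at most $Ch\lambda\le Ch\lambda\rho^{1/2}s^{-1/4}$, and $|\cc_s|\le C\rho^\eta s^{-1/4}$ by Lemma \ref{lem:int}. So assume $s>4\rho^2$.

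Let $\tau$ be a multiple of $\Delta$ in $[\rho^2/(2\lambda^2),\rho^2/\lambda^2]$. Put $s_j=j\tau$, and choose $j_*$ with $s_*\doteq s_{j_*}\in[s-2\rho^2,s-\rho^2]$. The weak error equals
$$\E[e_*(Z^\Delta(s_*))]+\sum_{j<j_*}\E[e_j(Z^\Delta(s_j))],$$
where
\begin{align*}
e_*(x)&\doteq\E_x[\zeta(Z^\Delta(s-s_*))-\zeta(Z(s-s_*))],\\
e_j(x)&\doteq\E_x[u(s_{j+1},Z^\Delta(\tau))]-u(s_j,x)=\E_x[u(s_{j+1},Z^\Delta(\tau))-u(s_{j+1},Z(\tau))].
\end{align*}
W.h.p.\ both processes move by less than $\rho/4$ in time $\tau$. By Lemma \ref{lem:basic}(iii),
\be\label{eq:shortX}\norm{\wh X(t)-X(t)}_2\le C\rho h\lambda,\qquad t\le2\rho^2.\ee
All quantities below have moments bounded by powers of $1/h$, so we discard events of negligible probability without comment. Let $\chi$ be a $\rho^{-1}$-Lipschitz function with values in $[0,1]$, equal to $0$ where $\gap^*\le2\rho$ and to $1$ where $\gap^*\ge3\rho$.

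\emph{The last block.} We always have $|e_*|\le Ch\lambda$. If $\gap(x)\ge\rho\lambda$, w.h.p.\ neither process meets the boundary. Then the error up to the last grid time is $O(\rho h\lambda)$ by \eqref{eq:shortX}. The remaining fraction of a step contributes $O(\Delta/\rho)$, by the bound on $\partial_tu$. Since $s_*\ge s/2$, \eqref{eq:small} gives
$$|\E[e_*(Z^\Delta(s_*))]|\le Ch\lambda(\rho\lambda)^{1/2}s^{-1/4}.$$

\emph{Blocks near a corner.} Let $\chi(x)<1$ and $I=I_\rho(x)$. W.h.p.,
$$Z^\Delta(\tau)-Z(\tau)=R(L^\Delta(\tau)-L(\tau))+(\wh X(\tau)-X(\tau)).$$
The first term lies in $D_I$, and its $L^2$ norm is $O(h\lambda)$ by Lemmas \ref{lem:sm}(iii) and \ref{lem:basic}(iii). The second is controlled by \eqref{eq:shortX}. Integrating $\nabla u$ along the segment between the two points, moved slightly into the interior, gives $|e_j(x)|\le Ch\lambda\psi_{3\rho}(s_j,x)$. Also $|I_{3\rho}(x)|\ge2$. Now replace $Z^\Delta(s_j)$ by $Z(s_j)$, at the cost of changing $3\rho$ to $4\rho$. By \eqref{eq:sample} and Proposition \ref{prop:corner},
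$$\sum_{j<j_*}\big|\E[((1-\chi)e_j)(Z^\Delta(s_j))]\big|\le Ch\lambda^3\rho^\eta s^{-1/4}.$$

\emph{The remaining blocks.} Let $\chi(x)>0$. On $[s_j,s_{j+1}]\times(\ball(x,\rho/2)\cap G)$ we have $\rr\ge\rho$, and at most one face $F_i$ is met. Extend $u$ smoothly across this face, keeping the bounds of Lemma \ref{lem:reg} for the finitely many derivatives used below. The odd Gaussian moments vanish and $(\partial_t+\mathcal A)u=0$, so Taylor's formula gives
$$\E[u(t_n,\Xi_n)-u(t_{n-1},Z_{n-1})\mid Z_{n-1}]=O(\Delta^2\rho^{-3}).$$
Since $\Xi_n=Z_n-\xi_n^id_i$ and $\ip{\nabla u,d_i}=0$ on $F_i$,
$$u(t_n,Z_n)-u(t_n,\Xi_n)=-\tfrac12q_i(t_n,Z_n)(\xi_n^i)^2+O(\rho^{-2}|\xi_n|^3).$$
W.h.p.\ $\max_n|\xi_n|\le h\lambda$, and $\sum_n|\xi_n|$ has bounded moments.

Let $\wt q_i$ be $q_i$ multiplied by a $2\rho^{-1}$-Lipschitz cutoff that equals $0$ where $\gap^*\le\rho/2$ and $1$ where $\gap^*\ge\rho$. On $[0,s_*]\times G$ it is bounded by $C/\rho$ and has Lipschitz constant at most $C\rho^{-3}$. We have shown that
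\be\label{eq:squares}\sum_{j<j_*}\E[(\chi e_j)(Z^\Delta(s_j))]=-\frac12\sum_{i,\,j<j_*}\E\Big[\chi(Z^\Delta(s_j))\!\!\sum_{s_j<t_n\le s_{j+1}}\!\!\wt q_i(t_n,Z_n)(\xi_n^i)^2\Big]+O(h^{3/2}).\ee

\emph{Averaging the overshoots.} Fix $i$. Divide each $(s_j,s_{j+1}]$ into grid intervals $S$ with lengths between $h^{3/2}$ and $3h^{3/2}$. Let $t_S$ be the left endpoint of $S$, let $x_S=Z^\Delta(t_S)$, and put
$$\Gamma_S\doteq\chi(Z^\Delta(s_j))\,\wt q_i(t_S,x_S).$$
W.h.p.\ both processes move by at most $h^{3/4}\lambda/4$ on each $S$, and $|Z^\Delta-Z|+|X^\Delta-X|\le h^{7/8}$ on $[0,s]$. Replacing the coefficient of $(\xi_n^i)^2$ in \eqref{eq:squares} by $\Gamma_S$ costs $O(h^{7/4}\lambda^2\rho^{-3})$.

Call $S$ \emph{active} if $\gap_i(x_S)\le h^{3/4}\lambda$. On the other intervals, w.h.p.\ neither process meets $F_i$. By \eqref{eq:occ}, the expected number of active intervals is at most $Ch^{-3/4}\lambda$.

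Let $S$ be active and $\Gamma_S\ne0$. W.h.p.\ no face other than $F_i$ is met during $S$. So $\gap_i(Z_n)$ is the one-dimensional reflection of an input that w.h.p.\ stays within $Ch^{3/2}\lambda^2$ of the random walk started at $\gap_i(x_S)$ with steps $\ip{n_i,\sigma(x_S)\delta_nW}$. If $\bar\xi_n$ are the pushes of this walk, then w.h.p.\ $|\xi_n^i-\bar\xi_n|$ and $|\sum_S(\xi_n^i-\bar\xi_n)|$ are at most $Ch^{3/2}\lambda^2$. Also $\sum_S(\xi_n^i+\bar\xi_n)\le Ch^{3/4}\lambda$. Lemma \ref{lem:wald}, scaled by $h\sigma_i(x_S)$, now gives
$$\E\Big[\sum_{t_n\in S}\big((\xi_n^i)^2-2\beta h\sigma_i(x_S)\xi_n^i\big)\Bigm|\mathcal F_{t_S}\Big]=O(h^2).$$
Summing over active intervals, we may replace $(\xi_n^i)^2$ by $2\beta h\sigma_i(x_S)\xi_n^i$ at a cost $O(h^{5/4}\lambda/\rho)$.

By Lemma \ref{lem:sm}(iii), w.h.p.\ the increments of $L^{\Delta}$ and $L$ over $S$ differ by $O(h^{7/8})$. So passing from $L^\Delta$ to $L$ costs $O(h^{9/8}\lambda/\rho)$. Unfreezing the integrand costs $O(h^{7/4}\lambda\rho^{-3})$. Thus \eqref{eq:squares} equals
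$$-\beta h\sum_{i,\,j<j_*}\E\Big[\chi(Z(s_j))\int_{s_j}^{s_{j+1}}\sigma_i(Z(t))\,\wt q_i(t,Z(t))\,dL^i(t)\Big]+O(h^{11/10}).$$
The integrand is dominated by that of \eqref{eq:c}, and w.h.p.\ the two agree whenever $\rr(t,Z(t))>4\rho$. By Lemma \ref{lem:int}, the last display is $h\cc_s+O(h\rho^\eta s^{-1/4})+O(h^{11/10})$. Together with the estimates for the last block and the corner blocks, this proves the theorem.
\end{proof}

\section{Differentiation of the expansion}\label{sec:diff}

Fix $\Delta\le s\le T$ and $\zeta\in C^1_b(G)$ with $\Lip(\zeta)\le1$. Put $x_0=x_0(\alpha)$ and $v=\sqrt s\,x_0'(\alpha)$. By \eqref{eq:tangent}, $x_0+\ve v\in G$ for small $|\ve|$. For the parameter $\alpha_\ve\doteq\alpha+\ve\sqrt s$ and the starting point $x_0+\ve v$, let
$$f_h(\ve)\doteq\E[\zeta(Z^\Delta(s))],\qquad f(\ve)\doteq\E[\zeta(Z(s))],\qquad\cc(\ve)\doteq\cc_s^\zeta(\alpha_\ve,x_0+\ve v).$$
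The factor $\sqrt s$ makes all constants below independent of $s$. As noted in Section \ref{sec:sp},
\be\label{eq:fh}f_h'(0)=\sqrt s\,\E[\zeta'(Z^\Delta(s))\J^\Delta(s)].\ee

\begin{prop}\label{prop:poly}
For each $\eta>0$ there are $k,C<\infty$ such that, for all small $h\le\sqrt s$, some polynomial $p_h$ of degree at most $k$ satisfies
$$\sup_{|\ve|\le h^{\eta/2}}|f_h(\ve)-p_h(\ve)|+|f_h'(0)-p_h'(0)|\le Ch^2.$$
\end{prop}

We deduce the main theorem first, and prove the proposition in Section \ref{sec:poly}.

\subsection{Proof of Theorem \ref{thm:main}}

We use an elementary fact of Campanato type. Let $\mu>1$. Suppose that for every $e\le e_0$, a function $g$ is within $Ae^\mu$ on $[-e,e]$ of a polynomial $r_e$ of degree at most $k$. Then $g$ is differentiable at $0$, and
\be\label{eq:camp}|g'(0)-r_e'(0)|\le CAe^{\mu-1}.\ee
Indeed, the $j$th coefficient of $r_e-r_{e/2}$ is at most $CAe^{\mu-j}$. As $e$ decreases dyadically, the linear coefficients therefore converge at the rate in \eqref{eq:camp}, and the terms of degree $j\ge2$ are $o(e)$ on $[-e,e]$. The constant term is $g(0)+O(e^\mu)$.

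Let $\eta\le1$ be as in Theorem \ref{thm:weak}, and put $A=Cs^{-1/4}$. That theorem and Proposition \ref{prop:poly} give
$$|p_h-f-h\cc|\le Ah^{1+\eta}\qquad\text{on }[-h^{\eta/2},h^{\eta/2}].$$
Use this at $h$ and $h/2$, and let $e=(h/2)^{\eta/2}$. On $[-e,e]$, the function $\cc$ is within $CAh^\eta$ of $2(p_h-p_{h/2})/h$, and $f$ is within $CAh^{1+\eta}$ of $2p_{h/2}-p_h$. By \eqref{eq:camp}, both $\cc$ and $f$ are differentiable at $0$, and
$$|p_h'(0)-f'(0)-h\cc'(0)|\le CAh^{1+\eta/2}.$$
Now $\cc'(0)=\sqrt s\,\dot\cc_s^\zeta$. With $\mathsf m_s^\zeta\doteq f'(0)/\sqrt s$, \eqref{eq:fh} yields
\be\label{eq:fixed}\big|\E[\zeta'(Z^\Delta(s))\J^\Delta(s)]-\mathsf m_s^\zeta-h\dot\cc_s^\zeta\big|\le Cs^{-3/4}h^{1+\eta/2},\qquad h\le\sqrt s\wedge h_0,\ee
where $h_0>0$ does not depend on $s$.

The expectation in \eqref{eq:fixed} is bounded, by Theorem \ref{thm:LR}, and it converges to $\mathsf m_s^\zeta$. So $\mathsf m_s^\zeta$ is bounded, and both $\mathsf m_s^\zeta$ and $\dot\cc_s^\zeta$ are measurable in $s$. Taking $h=\sqrt s\wedge h_0$ gives $|\dot\cc_s^\zeta|\le Cs^{-3/4}$.

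Integrate \eqref{eq:fixed} for $\zeta_1$ over $s\in[\Delta,t]$ and add the estimate for $\zeta_2$ at $s=t$. The times $s<\Delta$ contribute $O(\Delta+h\Delta^{1/4})$. We obtain
$$\E[\wh\Theta_t^\Delta]=\int_0^t\mathsf m_s^{\zeta_1}\,ds+\mathsf m_t^{\zeta_2}+\mathsf B_th+O(h^{1+\eta/2}).$$
By Theorem \ref{thm:LR}, the first two terms add up to $\Theta_t'(\alpha)$. \qed

\subsection{Proof of Proposition \ref{prop:poly}}\label{sec:poly}

Let $\nu=\lfloor s/\Delta\rfloor$, and let $P$ and $\bar P$ refer to the parameter $\alpha$. We expand the perturbed chain around $P$ in a norm weighted by the distance to the boundary, as in the intermediate Schauder theory \cite{GH}. Since we can afford logarithmic losses, no regularity at the corners is needed beyond Lemma \ref{lem:grad}.

\emph{Fixing the starting point.} Let $m_0=\nu\wedge\lfloor\lambda^{-2}/\Delta\rfloor$ and $\vartheta_n=(1-n/m_0)^+$. Let $(\wt Z_n)$ be the chain that starts at $x_0$ and at step $n+1$ uses the projection $\pi^{\alpha_\ve}$ and the coefficients
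$$b_n^\ve(x)=b(\alpha_\ve,x+\ve\vartheta_nv)+\ve v\,\frac{\vartheta_n-\vartheta_{n+1}}\Delta,\qquad\sigma_n^\ve(x)=\sigma(\alpha_\ve,x+\ve\vartheta_nv).$$
Denote its transition operators by $P_n^\ve$, so that $P_n^0=P$, and put $\wt f_h(\ve)=\E[\zeta(\wt Z_\nu)]$.

Near $x_0$ the projection commutes with small translations in $\hyper_{\allN(x_0)}$. So $\wt Z_n+\ve\vartheta_nv$ is the Euler chain that defines $f_h(\ve)$, unless the latter leaves a fixed neighborhood of $x_0$ by time $t_{m_0}\le\lambda^{-2}$. Hence $f_h-\wt f_h$ is negligible, uniformly in small $\ve$.

All $\ve$-derivatives of $\sigma_n^\ve$ are bounded. Those of $b_n^\ve$ are $O(b_*)$, where $b_*\doteq1+\sqrt s/t_{m_0}$ satisfies
\be\label{eq:bstar}hb_*\le C,\qquad\sqrt s\,b_*\le C\lambda^2.\ee

\emph{Derivatives of the kernel.} On the event that the set of pushing faces is $I$, the pair (new position, push) has a density on $\bigcap_{i\in I}F_i\times(0,\infty)^I$, where an empty intersection means $G$. This set does not depend on $\ve$. The density at $(z,\xi)$ is the Gaussian density of the unprojected step at $z-R_I(\alpha_\ve)\xi$, multiplied by a positive Jacobian that depends smoothly on $\ve$ alone. We also have $|\xi|\le C(h+|\delta W|)$, where $\delta W$ is the Brownian increment. Therefore, for $j\ge1$ and small $\ve$, the operator $Q_n\doteq\partial_\ve^jP_n^\ve$ has the form
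\be\label{eq:Q}Q_ng(x)=\E\big[(g(\wt Z_{n+1})-g(x))H\bigm|\wt Z_n=x\big],\qquad|H|\le C(1+|\delta W|/h)^{2j}.\ee
Let $\bar Q_n$ be the corresponding operator without projection. Its weight agrees with $H$ when there is no push. The first derivative of a Gaussian kernel in $\ve$ can be written as $\Delta$ times the kernel applied to $\ip{\partial_\ve b^\ve_n(x),\nabla g}+\frac12\tr(\partial_\ve a^\ve_n(x)D^2g)$. Differentiating further gives
\be\label{eq:Qbar}|\bar Q_ng|\le C\norm g_\infty,\qquad|\bar Q_ng|\le C\Delta\big(b_*\norm{\nabla g}_\infty+\norm{D^2g}_\infty\big).\ee

The same density formula applies to the original chain. The joint density of its $\nu$ steps has first and second logarithmic derivatives in $\ve$ of order at most $h^{-2}$ in every $L^p$. So $|f_h''|\le Ch^{-4}$.

\emph{The weighted estimate.} For a sequence $g=(g_n)_{0\le n<\nu}$ of Borel functions on $G$, put
$$\varrho_n(x)\doteq h+\min\big(\gap(x),\sqrt{t_\nu-t_n}\big),\qquad\norm g\doteq\Delta^{-1}\sup_{n,x}\varrho_n(x)|g_n(x)|.$$
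Let $w_\nu$ be a Lipschitz function and define $w_n=Pw_{n+1}+g_n$. We claim that
\be\label{eq:weighted}\norm{(Q_nw_{n+1})_n}\le C\lambda^4\big(\norm g+\Lip(w_\nu)\big).\ee

Normalize so that the bracket equals one, and set $g_\nu=0$. A dyadic decomposition of the range of $\gap$, together with \eqref{eq:occ}, gives
\be\label{eq:green}\Big\lVert\sum_{k<m}P^kg_{n+k}\Big\rVert_\infty\le C\lambda\sqrt{t_m}.\ee
In the formula $w_n-g_n=P^{\nu-n}w_\nu+\sum_{k\ge1}P^kg_{n+k}$, group the terms with $2^l\le k<2^{l+1}$ and factor out $P^{2^l}$. By Lemma \ref{lem:grad} and \eqref{eq:green}, each group has Lipschitz constant at most $C\lambda$. Hence
\be\label{eq:wlip}\Lip(w_n-g_n)\le C\lambda^2,\qquad\norm{g_n}_\infty\le h.\ee
By \eqref{eq:Q}, $|Q_nw_{n+1}|\le C\lambda^2h$. This proves \eqref{eq:weighted} at points $x$ where $\varrho\doteq\varrho_n(x)\le h\lambda^2$.

Suppose $\varrho>h\lambda^2$, and let $m=\lfloor\varrho^2/(\lambda^2\Delta)\rfloor\ge1$. Then $n+1+m\le\nu$, and
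$$w_{n+1}=P^m(w_{n+1+m}-g_{n+1+m})+\sum_{k=0}^mP^kg_{n+1+k}.$$
The ball $\ball(x,\varrho/2)$ lies in the interior of $G$, and w.h.p.\ the chain started at $x$ stays in it for $m+1$ steps. Let $\bar w$ be a Lipschitz extension of $w_{n+1+m}-g_{n+1+m}$ to $\R^J$. Let $\bar g_k$ equal $g_{n+1+k}$ on the ball and zero elsewhere, so that $\norm{\bar g_k}_\infty\le C\Delta/\varrho$. Up to a negligible error,
$$Q_nw_{n+1}(x)=\bar Q_n\bar P^m\bar w(x)+\sum_{k=0}^m\bar Q_n\bar P^k\bar g_k(x).$$
By \eqref{eq:bstar}, \eqref{eq:Qbar}, \eqref{eq:wlip} and Lemma \ref{lem:grad}, the first term is at most $C\Delta\lambda^2(b_*+t_m^{-1/2})\le C\lambda^4\Delta/\varrho$.

For $k\ge2$, composing the bounds in Lemma \ref{lem:grad} gives $\norm{D^2\bar P^k\bar g_k}_\infty\le C\norm{\bar g_k}_\infty/t_k$. Using the first bound in \eqref{eq:Qbar} for $k\le1$, we find that the $k$th term of the sum is at most $C\lambda^2\Delta/(\varrho(k+1))$. Summing over $k$ proves \eqref{eq:weighted}.

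\emph{Conclusion.} Let $w^\ve_\nu=\zeta$ and $w_n^\ve=P_n^\ve w_{n+1}^\ve$, and put $g_n^\ve=(P_n^\ve-P)w_{n+1}^\ve$. The functions $g_n^\ve$ are bounded, and $w_n^\ve=Pw_{n+1}^\ve+g_n^\ve$. Therefore $g^\ve=\phi^\ve+\mathcal K^\ve g^\ve$, where
$$\phi_n^\ve\doteq(P_n^\ve-P)P^{\nu-n-1}\zeta,\qquad(\mathcal K^\ve g)_n\doteq(P_n^\ve-P)\sum_{k=n+1}^{\nu-1}P^{k-n-1}g_k.$$
Both $\phi^\ve$ and $\mathcal K^\ve$ vanish at $\ve=0$. By \eqref{eq:weighted}, their $j$th derivatives in $\ve$ have norm at most $C_j\lambda^4$. For $|\ve|\le\lambda^{-5}$ we thus have $g^\ve=(\mathrm{Id}-\mathcal K^\ve)^{-1}\phi^\ve$, and the $j$th derivative of $g^\ve$ has norm at most $C_j\lambda^{4j}$. Since
$$\wt f_h(\ve)=P^\nu\zeta(x_0)+\sum_{k<\nu}P^kg_k^\ve(x_0),$$
\eqref{eq:green} gives $|\wt f_h^{(j)}|\le C_j\lambda^{4j+1}$ for $j\ge1$ on this interval.

Let $p_h$ be the Taylor polynomial of $\wt f_h$ at $0$ of degree $k\ge1$, where $k\eta\ge6$. Then $|f_h-p_h|\le Ch^2$ for $|\ve|\le h^{\eta/2}$. Finally, $f_h-\wt f_h$ is negligible and its second derivative is $O(h^{-4})$. A difference quotient with step $h^6$ gives $|f_h'(0)-p_h'(0)|\le Ch^2$. \qed

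\section{The estimate near the corners}\label{sec:corner}

It remains to prove Proposition \ref{prop:corner}. We first treat an RBM in a cone, and then pass through the scales by freezing the coefficients.

\subsection{Reflected Brownian motion in a cone}

Let $I$ be admissible with $k\doteq|I|\ge2$, and let $x_*\in G$. Let $(\bar Z,\bar L)$ be the reflected diffusion in $G_I$ with zero drift and constant dispersion coefficient $\sigma(x_*)$. Then $Y\doteq(\gap_i(\bar Z))_{i\in I}$ is a driftless RBM in $\R_+^k$ with reflection matrix $\mathbf Q\doteq\nn_I^TR_I$. Its covariance $\Sigma$ lies in a fixed compact set of positive definite matrices. The process $Y$ has Brownian scaling, and Lemmas \ref{lem:sm}(i) and \ref{lem:grad} apply to it.

Let $\mathcal N(t)$ be the largest number of disjoint subintervals of $[0,t]$ on each of which every $\bar L^i$ increases by at least $1$. With $\theta$ from Lemma \ref{lem:rec}, put
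$$\mathcal O(m)\doteq\sup_y\E_y\int_0^{m^2}1_{\{|Y(t)|\le1\}}\,dt,\qquad\mathcal S(m)\doteq\sup_{|y|\le1}\E_y\big[\theta^{\mathcal N(m^2)}\big].$$

\begin{lem}\label{lem:cone}
There are $\omega\in[1/2,1)$, $\eta_0\in(0,1]$ and $C<\infty$, independent of $I$, $x_*$ and the parameter in $V$, such that
$$\mathcal O(m)\big(\mathcal S(m)+m^{-\omega}\big)\le Cm^{-\eta_0},\qquad m\ge1.$$
\end{lem}

The idea is as follows. The occupation time $\mathcal O$ is at most of the order of the reciprocal of the probability of escaping from the vertex. The quantity $\mathcal S$ is smaller than that probability by a power of $m$, because an escaping path still has a positive chance of touching all faces at every scale.

\begin{proof}
Balls are taken relative to the orthant, and $\hit_r$ is the hitting time of $\{|y|=r\}$. We use the following support property, a consequence of the Cameron--Martin theorem and Lemma \ref{lem:sm}(i). With probability bounded below, $(Y,\bar L)$ stays close on $[0,1]$ to the solution of the SP for any given Lipschitz input. The lower bound depends only on the tolerance and the Lipschitz constant. In particular, $Y$ can follow any Lipschitz path in the orthant. By scaling,
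\be\label{eq:exit}\P_y(\hit_r>t)\le Ce^{-ct/r^2},\qquad|y|\le r.\ee

\emph{A Harnack inequality.} Call a bounded Borel function $\varphi$ harmonic in a set if $\varphi(y)=\E_y[\varphi(Y(\tau))]$ for all stopping times $\tau$ not exceeding the exit time. We show that if $\varphi\ge0$ is harmonic in $\{r/4<|y|<4r\}$, then
\be\label{eq:harnack}\sup\varphi\le C\inf\varphi\qquad\text{on }\{r/2\le|y|\le2r\}.\ee
The argument is of Krylov--Safonov type; compare \cite{BL}. Since $k\ge2$, the annulus is connected. By scaling and chaining, it suffices to show that $\varphi\le C\varphi(y_0)$ on $\ball(y_0,1)$ when $\varphi$ is harmonic in $\ball(y_0,8)$.

Two facts are needed. First, if $\varphi$ is harmonic in $\ball(y,r)$, then
\be\label{eq:cont}|\varphi(y')-\varphi(y)|\le C\sqrt\ve\sup_{\ball(y,r)}\varphi,\qquad|y'-y|\le\ve r.\ee
To see this, run the process for time $\ve r^2$. It leaves the ball with probability $O(\ve)$, and Lemma \ref{lem:grad} applies to $\varphi1_{\ball(y,r)}$. Second, by the support property there is $j_0$ such that, from any point of $\ball(y,2r)$, the process reaches $\ball(y,r)$ before leaving $\ball(y,3r)$ with probability at least $2^{-j_0}$.

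Choose $y\in\ball(y_0,2)$ at which $(2-|y-y_0|)^{j_0}\varphi(y)$ is at least half of its supremum, and let $r=2-|y-y_0|$. Then $\varphi\le2^{j_0+1}\varphi(y)$ on $\ball(y,r/2)$. By \eqref{eq:cont}, $\varphi\ge\varphi(y)/2$ on $\ball(y,cr)$. By iterating the second fact, this ball is reached from $y_0$, before leaving $\ball(y_0,5)$, with probability at least $cr^{j_0}$. Thus $\varphi(y_0)\ge cr^{j_0}\varphi(y)\ge c\sup_{\ball(y_0,1)}\varphi$, as required.

\emph{The escape probability.} Let $\bar m=4^n$ with $n\ge2$, and put
$$\varphi(y)\doteq\P_y(\hit_{\bar m}<\hit_1),\qquad\varphi_*\doteq\sup_{|y|=4}\varphi(y).$$
Each passage from the unit ball to radius $4$ has bounded mean duration by \eqref{eq:exit}. By \eqref{eq:harnack}, it is followed by an escape to radius $\bar m$ with probability at least $c\varphi_*$. Hence
\be\label{eq:Ostar}\mathcal O_*\doteq\sup_{|y|\le1}\E_y\int_0^{\hit_{\bar m}}1_{\{|Y(t)|\le1\}}\,dt\le C/\varphi_*.\ee

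We next bound $\varphi_*$ from below. There is a vector $w$ with positive entries such that $\mathbf Q^Tw$ has positive entries. Otherwise Ville's theorem of the alternative gives a nonzero $\xi\ge0$ with $-\mathbf Q\xi\ge0$. An input jumping from $0$ to $-\mathbf Q\xi$ would then have the two solutions $(-\mathbf Q\xi,0)$ and $(0,\xi)$, contradicting uniqueness. After shrinking $V$, one $w$ serves for all parameters.

For small $\ve>0$, the function $\phi(y)=\ip{w,y}+\ve|y|$ is comparable to $|y|$ and satisfies $\mathbf Q^T\nabla\phi\ge0$. Because $k\ge2$, it also satisfies $\tr(\Sigma D^2\phi)\ge c/|y|$. Hence $\tr(\Sigma D^2\phi^{\omega'})\ge0$ for some $\omega'\in(1/2,1)$, and $\phi(Y)^{\omega'}$ is a local submartingale away from $0$. Start at $4y_*$, where $y_*$ maximizes $\phi$ on the unit sphere, and stop at $\hit_1\wedge\hit_{\bar m}$. This gives $4^{\omega'}\le1+\bar m^{\omega'}\varphi_*$, so
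\be\label{eq:escape}\varphi_*\ge\bar m^{-\omega'}.\ee

\emph{Contraction along an escaping path.} For $1\le j<n$, let $E_j$ be the event that, starting at time $\hit_{4^j}$, every $\bar L^i$ increases by at least $1$ before the time $\tau_j$ at which $|Y|$ leaves $(4^j/2,2\cdot4^j)$. Since $k\ge2$, a path can travel along the sphere to each face in turn and be pushed there. So the support property and scaling give $\P_y(E_j)\ge c$ for $|y|=4^j$. For such $y$, \eqref{eq:harnack} implies that
$$\E_y\big[\theta^{1_{E_j}}\varphi(Y(\tau_j))\big]=\varphi(y)-(1-\theta)\E_y\big[1_{E_j}\varphi(Y(\tau_j))\big]\le(1-c)\varphi(y).$$
The intervals $(\hit_{4^j},\tau_j]$ are disjoint, and $\varphi(Y)$ is a martingale up to $\hit_1\wedge\hit_{\bar m}$. Iterating with the strong Markov property gives
$$\E_y\big[\theta^{\mathcal N(\hit_{\bar m})};\,\hit_{\bar m}<\hit_1\big]\le(1-c)^{n-1}\varphi_*,\qquad|y|=4.$$
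Let $\mathcal S_*\doteq\sup_{|y|=4}\E_y[\theta^{\mathcal N(\hit_{\bar m})}]$. On $\{\hit_1<\hit_{\bar m}\}$ the process returns to radius $4$ and starts afresh, having already collected the factor $\theta^{1_{E_1}}$. So $\mathcal S_*\le(1-c)^{n-1}\varphi_*+(1-c)\mathcal S_*$. With \eqref{eq:Ostar}, we obtain
\be\label{eq:product}\mathcal O_*\mathcal S_*\le C(1-c)^n=C\bar m^{-\eta_1}\qquad\text{for some }\eta_1>0.\ee

\emph{Fixed time horizons.} We may assume that $m$ is large. Choose $\bar m$ comparable to $m/\log m$. By \eqref{eq:exit}, $\mathcal S(m)\le\mathcal S_*+C/m$. For a small $c_0>0$ we have $\P_y(\hit_{\bar m}\le c_0^2\bar m^2)\le1/2$ when $|y|\le1$. Hence $\mathcal O(c_0\bar m)\le\mathcal O_*+\mathcal O(c_0\bar m)/2$. Occupation times are subadditive in the horizon, so $\mathcal O(m)\le C(\log^2m)\mathcal O_*$. The lemma follows from \eqref{eq:Ostar}, \eqref{eq:escape} and \eqref{eq:product}, with any $\omega\in(\omega',1)$.
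\end{proof}

\subsection{Proof of Proposition \ref{prop:corner}}

Take $\omega$ and $\eta_0$ from Lemma \ref{lem:cone}. We may assume $J\ge2$, since otherwise $A_2(r)=0$ for small $r$. We bound $A_2(\rho)$ for small $\rho$; for the other values the bound is trivial. In this proof, $\lambda=\log(1/\rho)$ and the word negligible refers to $\rho$.

Let $\delta_1=\eta_0/16$. Choose an integer $n$ so large that $\delta_2\doteq(1-\delta_1)/n$ satisfies
$$\delta_2\le(1-\omega)\delta_1,\qquad12J\delta_2\le\delta_1.$$
Put $\Lambda=\rho^{-\delta_2}$. We will show that, for $2\le k\le J$ and $\rho\le r\le\rho^{\delta_1}/\Lambda$,
\be\label{eq:step}A_k(r)\le C\lambda^3\Lambda^{-\eta_0}A_k(\Lambda r)+C\lambda^2\Lambda^2A_{k+1}(\Lambda r)+C\Lambda^2r^{1/2}s^{-1/4}.\ee

Granting this, note that $A_{J+1}=0$ at these scales, because admissible sets have at most $J$ elements. So for small $\rho$, the sum $\bar A\doteq\sum_{k=2}^J\Lambda^{3(k-2)}A_k$ satisfies
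$$\bar A(r)\le\Lambda^{-\eta_0/2}\bar A(\Lambda r)+C\Lambda^{3J}\rho^{\delta_1/2}s^{-1/4}.$$
Iterate $n$ times, starting from $r=\rho$, and use the trivial bound $A_k(\rho^{\delta_1})\le C\rho^{-2\delta_1}$. Since $\Lambda^{3J}\le\rho^{-\delta_1/4}$, we get
$$A_2(\rho)\le C\rho^{-\delta_1/4}\big(\rho^{(1-\delta_1)\eta_0/2-2\delta_1}+\rho^{\delta_1/2}s^{-1/4}\big)\le C\rho^{\delta_1/4}s^{-1/4},$$
which is the proposition.

\emph{Division into windows.} To prove \eqref{eq:step}, let $\bar r=\Lambda r/2$ and $\tau=\bar r^2/\lambda^2$. The choice of $\delta_2$ gives
\be\label{eq:scales}\bar r^{1-\omega}\le\Lambda^{-1},\qquad\bar r^2\le r/\Lambda.\ee
By \eqref{eq:small}, the times in $[(s-3\tau)^+,s]$ contribute at most $C\Lambda^2r^{1/2}s^{-1/4}$ to $A_k(r)$. This term also absorbs all negligible errors. The other times are covered by the windows $S=[j\tau,(j+1)\tau]$ with $(j+3)\tau\le s$.

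Fix such a window and condition on $x_*=Z(j\tau)$. Put $I=I_{\bar r}(x_*)$ and $\Psi=\psi_{\bar r}(j\tau,x_*)$. W.h.p., for all $t\in S$,
$$|Z(t)-x_*|\le\bar r/8,\qquad I_r(Z(t))\subseteq I,\qquad\psi_r(t,Z(t))\le\Psi.$$
So the window contributes nothing to $A_k(r)$ if $|I|<k$, and at most $\Lambda^2\Psi$ if $|I|>k$. We will show that if $|I|=k$, it contributes at most
\be\label{eq:window}C\lambda\Lambda^{-\eta_0}\Psi.\ee
Then \eqref{eq:step} follows from \eqref{eq:sample} at scale $\bar r$.

\emph{Freezing the coefficients.} Let $|I|=k$. Start $Z$ at a point $y\in\ball(x_*,\bar r/4)\cap G$, and let $(\bar Z,\bar L)$ solve the SP in $G_I$ for $\bar X=y+\sigma(x_*)W$. In every $L^p$, $\sup_{t\le\tau}|X(t)-\bar X(t)|$ is $O(\bar r^2)$, which is $O(r/\Lambda)$ by \eqref{eq:scales}. W.h.p.\ $Z$ stays in $\ball(x_*,\bar r/2)$ up to time $\tau$, and so it also solves the SP in $G_I$. By Lemma \ref{lem:sm}(i), w.h.p.
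\be\label{eq:freeze}\sup_{t\le\tau}\big(|Z(t)-\bar Z(t)|+|L(t)-\bar L(t)|\big)\le r/2.\ee
We apply Lemma \ref{lem:cone} with $2\sqrt Jr$ as the unit of length. The horizon $\tau$ then corresponds to $m=\Lambda/(4\sqrt J\lambda)$.

Only the times $t\in S$ with $I_r(Z(t))=I$ count. By \eqref{eq:freeze} with $y=x_*$, up to a negligible error,
\be\label{eq:count}r^{-2}\,\E\Big[\int_S1_{\{I_r(Z(t))=I\}}\,dt\Bigm|x_*\Big]\le C\mathcal O(m).\ee

\emph{The weight of a visit.} Consider a triple $(i,y,t')$ in the supremum that defines $\psi_r(t,Z(t))$ at such a time. Then $i\in I$, $y\in\ball(x_*,\bar r/4)$, and $\gap_l(y)\le2r$ for all $l\in I$. Moreover $t'+\tau<s$ and $|t'+\tau-j\tau|\le\bar r^2$.

Let $Z$ and $Z'$ start at $y$ and $y+\ve d_i$, with inputs $X$ and $X'$. Let $Z''$ solve the SP for $X+\ve d_i$. By Lemma \ref{lem:basic}(ii), $\sup_{t\le\tau}|X'(t)-X(t)-\ve d_i|$ has $L^2$ norm at most $C\ve\bar r$. W.h.p., uniformly in small $\ve$, all three processes stay in $\ball(x_*,\bar r)$ and \eqref{eq:freeze} holds. The complementary event contributes to $\E|Z'(\tau)-Z(\tau)|$ only $\ve$ times a negligible quantity.

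On the good event, Lemma \ref{lem:sm}(i) bounds $Z'-Z''$ by a constant times $\sup_{t\le\tau}|X'(t)-X(t)-\ve d_i|$. On each of the $\mathcal N(m^2)$ intervals counted for the rescaled process $\bar L$, every $L^l$ with $l\in I$ increases by at least $r$. So for small $\ve$, Lemma \ref{lem:sm}(ii) shows that $Z''(\tau)-Z(\tau)$ lies in $D_I$ and has norm at most $C\theta^{\mathcal N(m^2)}\ve$. The derivatives of $u(t'+\tau,\cdot)$ along unit vectors of $D_I$ are at most $C\Psi$ in $\ball(x_*,\bar r)$. Together with \eqref{eq:ulip}, this gives
\begin{align*}
|u(t',y+\ve d_i)-u(t',y)|&=\big|\E[u(t'+\tau,Z'(\tau))-u(t'+\tau,Z(\tau))]\big|\\
&\le C\ve\big(\mathcal S(m)\Psi+\bar r\big).
\end{align*}
Let $\ve\downarrow0$. Since $\Psi\ge\bar r^\omega$, \eqref{eq:scales} gives $r^\omega+\bar r\le C\Lambda^{-\omega}\Psi$. Therefore
$$\psi_r(t,Z(t))\le C\big(\mathcal S(m)+m^{-\omega}\big)\Psi.$$
Multiplying by \eqref{eq:count} and applying Lemma \ref{lem:cone} yields \eqref{eq:window}. \qed

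\end{document}
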